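\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox{questionbox}{colback=blue!3!white,colframe=blue!50!black,boxrule=0.5pt,arc=1mm}
\newtcolorbox{plainbox}{colback=white,colframe=black,boxrule=0.4pt,arc=0mm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bdry}{\mathsf{Bdry}}
\newcommand{\Risk}{\mathsf{RobRisk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Only Euclidean Robustness Comes for Free:\\
Unremovable Backdoors under the Gaussian Distribution}
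\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask for which attack norms an accurate classifier can be turned into a
robust one. Suppose that the ground truth $f$ is robust at radius $r$ on almost
all Gaussian inputs, and that we can query a classifier $g$ that almost always
agrees with $f$. Against Euclidean attacks, randomized smoothing makes $g$ robust
at radius $\Omega(r)$. We prove that such a repair is possible only for norms
that are close to Euclidean.

For $\ell_p$ attacks we construct $f$ and $g$ such that every defense with
$2^\kappa$ adaptive queries to $g$ and $2^\kappa$ bits of arbitrary advice has
robust risk at least $1/2-1/\kappa$ at radius $\kappa^4r/d^{|1/2-1/p|}$. Smoothing
matches this radius up to $O(\kappa^4)$, so the $\sqrt d$ that it loses against
$\ell_\infty$ attacks is lost by every efficient black-box method. For a general
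norm, the unavoidable loss lies between the Banach--Mazur distance to Euclidean
space and its square root, up to polylogarithmic factors. On the Boolean cube,
$O(\log d)$ bit flips defeat every polynomial-size defense, although the ground
truth withstands $\sqrt d/\mathrm{polylog}(d)$ flips. Finally, if one-way functions
exist, there is a norm for which accuracy and robustness separate under Gaussian
data with no oracle at all.

Our backdoor does not overwrite a label. It deletes one rule of a random decision
list, so that everything the defense can see is consistent with another robust
classifier.
\end{abstract}

\newpage
\section{Introduction}
\subsection{Background and results}

A classifier can be right on nearly every input and still be fooled near every
input. Goldwasser, Kim, Vaikuntanathan and Zamir~\cite{GKVZ22} showed that a
dishonest trainer can arrange this undetectably. The natural response is to
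repair the classifier without trying to detect anything, which Goldwasser,
Shafer, Vafa and Vaikuntanathan~\cite{GSVV25} call \emph{mitigation}. We measure
success by the following two quantities.

\begin{definition}
For a data distribution $\mu$, an attack norm $\|\cdot\|$ and Boolean classifiers
$f,h$, the \emph{boundary volume} and the \emph{robust risk} are
\begin{align*}
\Bdry_r(f)&=\Pr_{x\sim\mu}[\exists z:\|z\|\le r,\ f(x+z)\ne f(x)],\\
\Risk_s(h,f)&=\Pr_{x\sim\mu}[\exists z:\|z\|\le s,\ h(x+z)\ne f(x)].
\end{align*}
\end{definition}

Lange, Marcussen and Vasilyan~\cite{LMV26a} call for a computational theory of
adversarial robustness. They ask whether some classes of robust functions can be
learned efficiently only by non-robust hypotheses, and whether every robust
function has a robust approximation that is easy to compute. For Gaussian data
and Euclidean attacks their answer is encouraging: an agnostic learner can keep
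the boundary volume within a constant factor, in time comparable to that of
non-robust polynomial regression. Their learner also removes backdoors by
distillation. A companion paper~\cite{LMV26b} suggests that the approach may
extend to other metrics and other adversaries.

This extension matters, because many of the attacks studied in practice are not
Euclidean. They change every pixel slightly ($\ell_\infty$) or a few features
arbitrarily ($\ell_1$, Hamming).

\begin{questionbox}
\textbf{Question 1:} For which attack norms can an accurate classifier be
efficiently converted into a robust one, given that the ground truth is robust?
\end{questionbox}
\begin{questionbox}
\textbf{Question 2:} Under Gaussian data, can a robust function be easy to
approximate, but hard to approximate robustly?
\end{questionbox}

A \emph{mitigator of size $Q$} answers each input using $Q$ adaptive queries to
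the given classifier $g$, together with $Q$ bits of advice that may depend
arbitrarily on $g$ and on the ground truth $f$. The advice stands for the result
of a training phase of unlimited length. If $f$ is robust at radius $r$ and the
mitigated classifier is robust at radius $s$, we call $r/s$ the \emph{loss}.

\begin{theorem}[Theorem~\ref{thm:lp}, informal]
Let the data be standard Gaussian and the attack norm be $\ell_p$,
$1\le p\le\infty$. For every mitigator of size $2^\kappa$ there are $f,g$ with
\[
\Bdry_r(f)\le1/\kappa,\qquad \Pr[g\ne f]\le2^{-\kappa},
\]
such that the mitigated classifier has robust risk at least $1/2-1/\kappa$ at
radius $\kappa^4r/d^{|1/2-1/p|}$. This holds for
$\log d\le\kappa\le d^{|1/2-1/p|/4}$ and for every $r$ up to a factor $\kappa^7$
below the largest scale at which a balanced classifier can be robust.
\end{theorem}

Risk $1/2$ is what a constant classifier achieves. In the other direction,
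Gaussian smoothing has loss $O(d^{|1/2-1/p|})$ with $O(d)$ queries. So the
exponent is exact, and neither adaptivity nor subexponential resources improve
it. The backdoored classifier is an explicit decision list with $2^{O(\kappa)}$
rules. Thus every polynomial budget for the defense is defeated by a classifier
of a larger polynomial size.

The same method answers Question~1 for all norms. Let $\alpha(X)$ denote the
Banach--Mazur distance from $X=(\R^d,\|\cdot\|)$ to Euclidean space.

\begin{theorem}[Corollary~\ref{cor:dichotomy}, informal]
Under Gaussian data, the best loss of a polynomial-size mitigator is between
$\sqrt{\alpha(X)}/\log^8d$ and $O(\alpha(X))$. In particular, polylogarithmic loss
is achievable if and only if $\alpha(X)$ is polylogarithmic.
\end{theorem}

The lower bound here holds for every data distribution with a density. We also
prove a bound for bit flips under the uniform distribution
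(Theorem~\ref{thm:cube}).

These results answer Question~2 relative to an oracle. The function $f$ is
approximated by a single oracle gate. Reading the advice as the description of
an oracle circuit shows that no circuit described by $2^\kappa$ bits approximates
it robustly. For a specially designed norm we remove the oracle.

\begin{theorem}[Theorem~\ref{thm:plain}, informal]
If one-way functions exist, there is a norm on $\R^d$ and a classifier with
Gaussian boundary volume $o(1)$ at radius $d^{1/6}$ that a quadratic threshold
approximates to error $o(1)$, but for which every polynomial-size circuit has
robust risk at least $0.03$ at radius $1$.
\end{theorem}

\paragraph{What remains open.}
For the standard norms our bounds are black-box, and we do not prove a
white-box version. They do not exclude an analogue of the learner
of~\cite{LMV26a} whose running time grows exponentially as $r$ decreases. They
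show that such growth is necessary even when an accurate classifier is supplied
for free, which is false for Euclidean attacks. For general norms we do not know
the right power of $\alpha(X)$.

\subsection{Key technical insights}

The simplest backdoor overwrites the label on a rare set that is close to
everything.

\begin{plainbox}
\textbf{Attempt 1:} Cut space into large cells and give each a random label. This
is $f$. Obtain $g$ by reversing the label on a rare \emph{trigger} set that
survives moderate noise.
\end{plainbox}

This defeats smoothing, but not an adaptive defense. Queries near the attacked
point reveal the walls of its cell. The defense can then travel a long way
inside the cell, leave the trigger, and read the correct label. We must
therefore hide the cell itself.

\begin{plainbox}
\textbf{Key insight:} Let the cells overlap, and let the trigger \emph{delete}
the cell of highest priority. The defense then sees another robust classifier.
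It can notice the deletion only by querying a point that is inside the deleted
cell and outside its trigger. Distant queries miss the cell, and nearby queries
stay in the trigger.
\end{plainbox}

For this to work, every displacement that escapes the trigger must also escape
the cell. At the same time, the adversary must be able to enter the trigger with
a move far too small to cross a wall of the cell. These demands are compatible
because the defense moves blindly, while the adversary knows the trigger. A blind
move is governed by the second moments of the walls' normal vectors. An informed
move is governed by their dual norms. In Euclidean space the second moments
determine the mean square norm. By a theorem of Kwapie\'n~\cite{Kwa72}, this
property characterizes Euclidean space.

\begin{plainbox}
\textbf{Blueprint:} Find two random functionals with equal second moments and
very different dual norms. Build the cells from the short one and the triggers
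from the long one.
\end{plainbox}

\subsection{Applications to concrete attack models}

Table~\ref{tab:main} lists the consequences for polynomial-size mitigators.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Attack & Data & Achievable loss & Necessary loss\\
\midrule
$\ell_2$ & Gaussian & $O(1)$ & ---\\
$\ell_\infty$, $\ell_1$ & Gaussian & $O(\sqrt d)$ & $\widetilde\Omega(\sqrt d)$\\
$\ell_p$ & Gaussian & $O(d^{|1/2-1/p|})$ & $\widetilde\Omega(d^{|1/2-1/p|})$\\
Schatten-$p$, $n\times n$ matrices & Gaussian & $O(n^{|1/2-1/p|})$ & $\widetilde\Omega(n^{|1/2-1/p|})$\\
Any norm & Gaussian & $O(\alpha(X))$ & $\widetilde\Omega(\sqrt{\alpha(X)})$\\
Hamming, $r\le\sqrt d/\mathrm{polylog}(d)$ & Uniform & $O(r)$ & $\Omega(r/\log d)$\\
\bottomrule
\end{tabular}
\caption{Loss in radius. The notation $\widetilde\Omega$ hides powers of $\log d$.
The lower bounds are proved in Section~\ref{sec:together} and the upper bounds in
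Appendix~\ref{apx:upper}.}
\label{tab:main}
\end{table}

\subsection{Previous work on the limits of robust defenses}

Randomized smoothing~\cite{CRK19} is known to certify only small $\ell_p$ radii for
$p>2$~\cite{BDMZ20,KLGF20,YDH20}. Yang et al.~\cite{YDH20} already connected this
barrier to the geometry of Banach spaces. Those results concern one kind of
defense, which averages over a noise distribution fixed in advance, and one kind
of guarantee, a certificate valid for every base classifier. Adaptive variants
have been proposed to get around the barrier~\cite{LSS24}. Our bounds apply to
every query algorithm and to its true robust risk. They also cover $p<2$, where
the obstacle is that a ground truth robust in $\ell_p$ may tolerate very little
noise.

The closest lower bound we know is in the announced work on testable
sanitization described in~\cite[Section~1.4]{LMV26a}. It shows that a loss of about
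$\sqrt d$ is unavoidable when the data distribution is arbitrary. Our hard
instances use a fixed, known distribution for which Euclidean mitigation is
easy. The difficulty comes from the norm.

\subsection{Related work}

\paragraph{Computational separations.}
The separations between robust and ordinary learning in~\cite{BLPR19,DNV19}
place a cryptographic object in the data distribution. Theorem~\ref{thm:plain}
borrows their use of pseudorandomness, but places it in the attack.

\paragraph{Backdoors and local correction.}
The mitigators of~\cite{GSVV25} use algebraic structure in the ground truth, such
as low degree. We show that robustness alone cannot replace such structure
outside the Euclidean setting. Exponential lower bounds are known for local
filters that must output an exactly Lipschitz function~\cite{AJMR14}. We require
robustness only at typical inputs.

\paragraph{Borrowed tools.}
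Prioritized random cells are the standard way to build padded
decompositions~\cite{CKR04}. Our slabs resemble the hash functions
of~\cite{DIIM04}. Handling advice by setting aside a random subset of a random
table goes back at least to~\cite{DTT10}.

\subsection{AI methodology}

The arguments and the text of this paper were produced by an AI model. They have
not been formally verified.

\section{Technical overview}

\subsection{Deleting a rule}
The ground truth is a long list of rules ``if $x\in C_t$, output $c_t$,'' with
independent random cells $C_t$ and labels $c_t$. Each rule has its own trigger
$P_t$, and $g$ skips the rule on $P_t$. The adversary finds the first rule that
applies to $x$ and moves $x$ into its trigger. The cell and the trigger have
translation-invariant laws, and $\mu$ barely changes under the adversary's move.
So the attacked point reveals almost nothing about their positions relative to
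it, and it is enough to analyze each \emph{fixed} displacement of a query.

\subsection{Advice}
Advice such as the parity of all labels determines one label from the others,
so deleting one rule is not enough for the analysis. We delete a random
$4^{-\kappa}$ fraction of the rules together with it. The defense rarely notices
the other deletions, and its advice is now spread over many unknown independent
rules.

\subsection{Two triggers}
For $\ell_\infty$, the cell walls are orthogonal to random coordinate axes. A
displacement that keeps the cell is small in most coordinates. The trigger is a
superlevel set of a sum of $d$ sinusoids, one per coordinate. The adversary
gains a factor $\sqrt d$ by pushing every sinusoid uphill. For $\ell_1$ the roles
are reversed. The walls have dense Gaussian normals, and the trigger is a pattern
on a few hidden coordinates. For general norms these two constructions use the
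type and the cotype of the dual space, respectively.

\section{Preliminaries}

The domain is either $\R^d$ with a norm $\|\cdot\|$, or $\Z_2^d$ with $\|\cdot\|$ the
Hamming weight. We write both additively and put $B_r=\{z:\|z\|\le r\}$. On $\R^d$,
$|\cdot|$ is the Euclidean norm, $\|\cdot\|_*$ is the dual of the attack norm, and
$\gamma=\mathcal N(0,I_d)$. Classifiers and algorithms are Borel measurable, and
measures are completed. Throughout, $\kappa$ is an integer larger than a
sufficiently large absolute constant, and
\[
\xi=2^{-5\kappa}.
\]
We often use $2e^{-4\kappa}\le\xi$.

\subsection{Mitigators}

\begin{definition}
A \emph{mitigator of size $Q$} is a family $(M_\omega)_{\omega\in\{0,1\}^Q}$ of
deterministic algorithms. On input $x$, the algorithm $M_\omega$ makes at most $Q$
adaptive queries to an oracle $g$ and outputs a bit $M_\omega^g(x)$. Its running time
is unrestricted. The family may depend on $\mu$, on the norm, on all parameters,
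and on a random seed independent of $f$ and $g$.
\end{definition}

This includes $Q$ correctly labeled examples: the points come from the seed and
their labels from the advice $\omega$.

\begin{definition}
A pair of radii $(r,s)$ is \emph{$\kappa$-hard} if there is a random pair of
classifiers $(f,g)$ such that, for every mitigator of size $2^\kappa$, with
probability at least $0.9$ over $(f,g)$ and the seed,
\[
\Bdry_r(f)\le\frac1\kappa,\qquad
\Pr_{x\sim\mu}[g(x)\ne f(x)]\le2^{-\kappa},\qquad
\min_\omega\Risk_s(M^g_\omega,f)\ge\frac12-\frac1\kappa .
\]
\end{definition}

\subsection{Type and cotype}

Let $X=(\R^d,\|\cdot\|)$. The distance $\alpha(X)$ is the least $\alpha$ for which some
positive definite $A$ satisfies $\|v\|\le|Av|\le\alpha\|v\|$ for all $v$. It is the
same for $X$ and its dual.

A \emph{frame} is a finite family $(u_j,w_j)$ with $\|u_j\|_*=1$, $w_j>0$ and
$\sum_jw_j^2=1$. It defines two random functionals with the same second moments:
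\[
u=u_j\text{ with probability }w_j^2,\qquad
\Gamma=\sum_jb_jw_ju_j,\quad b_j\text{ independent }\mathcal N(0,1).
\]
The Gaussian type-2 constant $T$ of the dual space is the supremum of
$(\E\|\Gamma\|_*^2)^{1/2}$ over frames. Its Gaussian cotype-2 constant $T'$ is the
supremum of $(\E\|\Gamma\|_*^2)^{-1/2}$. By scaling,
$\E\|\sum_jb_jx_j\|_*\le T(\sum_j\|x_j\|_*^2)^{1/2}$ for all vectors $x_j$. Put
$\tau(X)=\max\{T,T'\}$.

\begin{fact}[Kwapie\'n~\cite{Kwa72}; see~\cite{TJ89}]
\label{fact:kwapien}
$\alpha(X)\le TT'$. Hence $\tau(X)\ge\sqrt{\alpha(X)}$.
\end{fact}

\subsection{Gaussian facts}

We use the following standard facts~\cite{BLM13}. A $1$-Lipschitz function of a
standard Gaussian vector has variance at most $1$, and exceeds its mean by $t$
with probability at most $e^{-t^2/2}$. The $t$-neighborhood of a set of Gaussian
measure at least $1/2$ has measure at least $1-e^{-t^2/2}$. If centered Gaussian
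processes satisfy $\E(Y_v-Y_{v'})^2\le\E(Y'_v-Y'_{v'})^2$ for all $v,v'$, then
$\E\sup Y\le\E\sup Y'$ (Sudakov--Fernique). Finally, the total variation distance
between $\gamma$ and its translate by $z$ is at most $|z|/\sqrt{2\pi}$.

\section{From cells and triggers to a lower bound}
\label{sec:master}

Our random sets are specified by finitely many random parameters, on which
translations act. Such a set is \emph{stationary} if every translation preserves
the law of its parameters. A function of the set means a function of its
parameters.

\begin{definition}
An \emph{$(r,s)$-gadget} consists of independent stationary random sets $C$ (the
\emph{cell}) and $P$ (the \emph{trigger}), a \emph{key} $z=\zeta(P)$, and a fixed set $V$ of
\emph{near displacements}, such that $\pi:=\Pr[0\in C]>0$ and:
\begin{enumerate}[label=(G\arabic*)]
\item $\Pr[B_r\subseteq C]\ge\bigl(1-\frac1{100\kappa}\bigr)\Pr[B_r\cap C\ne\emptyset]$.
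\item $\Pr[y\in C\mid0\in C]\le\xi/2$ for every $y\notin V$.
\item $\|z\|\le s$ always, $\Pr[0\in P]\le\xi$, and $\Pr[z+y\notin P]\le\xi$ for every $y\in V$.
\item Independent $x_1,x_2\sim\mu$ satisfy $\Pr[x_1-x_2\in V]\le\xi/2$. For every value of
$z$, the measure $\mu$ and its translate by $z$ are within total variation distance
$\kappa^{-3}$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:master}
If $s\le r$ and an $(r,s)$-gadget exists, then $(r,s)$ is $\kappa$-hard.
\end{theorem}

The hard instance is the following.

\begin{plainbox}
\textbf{Construction.} Let $N=\lceil\kappa/\pi\rceil$. Draw independent rules
$R_t=(C_t,P_t,c_t)$ for $t\in[N]$, where $c_t$ is an independent uniform bit.
\begin{enumerate}[nosep]
\item $f(y)=c_t$ for the first $t$ with $y\in C_t$. Call this index $t(y)$.
\item $g(y)=c_t$ for the first $t$ with $y\in C_t\setminus P_t$. We say that rule $t$
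\emph{answers} $y$.
\item In either case the value is $0$ if there is no such $t$.
\end{enumerate}
\textbf{Attack.} Put $x'_t=x+\zeta(P_t-x)$. Move $x$ to $x'=x'_{t(x)}$, or leave it in place
if $t(x)$ is undefined.
\end{plainbox}

Note that $N\pi\le2\kappa$.

\subsection{The instance satisfies the promise}

\begin{lemma}
\label{lem:promise}
$\E\,\Bdry_r(f)\le\frac1{100\kappa}$ and $\E\Pr_x[g(x)\ne f(x)]\le\xi$. Moreover, except with
probability $\frac1{100\kappa}+e^{-\kappa}$, the index $t(x)$ is defined and
$x+B_r\subseteq C_{t(x)}$.
\end{lemma}

\begin{proof}
Fix $x$. If no cell meets $x+B_r$, then $f=0$ on this ball. That has probability
at most $(1-\pi)^N\le e^{-\kappa}$. Otherwise condition on the index $t$ of the first
cell that meets the ball. By stationarity and (G1), $C_t$ contains the ball with
probability at least $1-\frac1{100\kappa}$. In that case $t(x)=t$ and $f=c_t$ on the ball.

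Next, $g(x)\ne f(x)$ requires $x\in P_{t(x)}$. The index $t(x)$ depends only on the
cells, so this has probability at most $\xi$ by (G3).
\end{proof}

\subsection{The attack succeeds}

Fix a mitigator of size $q=2^\kappa$ and its seed. Add one advice bit that negates
the output, so that the advice has $S=q+1$ bits. For a given list of rules let
$W_\omega=\Pr_x[M^g_\omega(x')=f(x)]$. The extra bit ensures $\max_\omega W_\omega\ge1/2$.

\begin{lemma}
\label{lem:attack}
$\E\max_\omega W_\omega\le\frac12+\frac1{50\kappa}$.
\end{lemma}

\begin{proof}
From now on $\omega$ is the first maximizer, a function of the list.

\paragraph{Step 1: deleting a color class.}
Let $m=4^\kappa$, and let $\chi:[N]\to[m]$ be a uniformly random coloring, independent of
everything else. Put $J_t=\{i:\chi(i)=\chi(t)\}$. Let $g_t$ be defined like $g$, but from
the list with the rules in $J_t$ removed. The \emph{view}
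\[
U_t=\bigl(\chi,\ \omega,\ (R_i)_{i\notin J_t}\bigr)
\]
determines $g_t$. For the run of $M_\omega$ on input $x'_t$ with oracle $g_t$, define two
events:
\[
A_t=\{\text{it outputs }c_t\},\qquad
H_t=\{\text{it queries a point of }C_t\setminus P_t\}.
\]

Let $t=t(x)$ and consider the true run, with oracle $g$. It does not depend on
$\chi$. So, except with probability $q/m$, none of its queries is answered by a rule
in $J_t\setminus\{t\}$. In that case the two runs make the same queries, up to and
including the first one answered by rule $t$, if there is one. Hence if the true
run outputs $c_t$, then $A_t\cup H_t$ occurs. Define
\[
F_t(R_t,U_t)=\Pr_x\bigl[x\in C_t,\ x'_t\in C_t,\ x\notin C_i\text{ for all }i<t\text{ with }i\notin J_t,
\text{ and }A_t\cup H_t\bigr].
\]
Since $s\le r$, Lemma~\ref{lem:promise} gives
\begin{equation}
\label{eq:step1}
\E W_\omega\le\frac1{100\kappa}+e^{-\kappa}+\frac qm+\sum_{t=1}^N\E F_t(R_t,U_t).
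\end{equation}

\paragraph{Step 2: the advice says little about one rule.}
Let $\iota_t$ be the mutual information between $R_t$ and $U_t$, in nats. Condition on
$\chi$ and fix a color class $J$. The rules in $J$ are independent of each other and
of the remaining rules, so
\[
\sum_{t\in J}I\bigl(R_t;\omega\mid(R_i)_{i\notin J}\bigr)
\le I\bigl((R_t)_{t\in J};\omega\mid(R_i)_{i\notin J}\bigr)\le S.
\]
Summing over the classes and averaging over $\chi$ gives $\sum_t\iota_t\le mS$.

Let $R^*=(C^*,P^*,c^*)$ be a fresh independent rule. Let $\nu_1,\nu_0$ be the densities
of $(R_t,U_t)$ and $(R^*,U_t)$ with respect to a common measure. The squared
Hellinger distance is at most the relative entropy, that is,
$\int(\sqrt{\nu_1}-\sqrt{\nu_0})^2\le\iota_t$. Also $0\le F_t\le\mu(C)$, where $C$ is the cell of
the rule in the first argument, and $C$ has the same law under $\nu_0$ and $\nu_1$.
Cauchy--Schwarz gives
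\[
\E F_t(R_t,U_t)-\E F_t(R^*,U_t)
=\int F_t(\sqrt{\nu_1}-\sqrt{\nu_0})(\sqrt{\nu_1}+\sqrt{\nu_0})
\le2\sqrt{\iota_t\,\E\mu(C)^2}.
\]
By stationarity, (G2) and (G4), $\E\mu(C)^2=\Pr[x_1,x_2\in C]\le\pi\xi$. So replacing
$R_t$ by $R^*$ in every term of~\eqref{eq:step1} costs at most
\begin{equation}
\label{eq:step2}
2\sqrt{N\cdot mS\cdot\pi\xi}\le4\sqrt\kappa\,2^{-\kappa}.
\end{equation}

\paragraph{Step 3: guessing a fresh label.}
We bound $\E F_t(R^*,U_t)$ by treating $A_t$ and $H_t$ separately. The bit $c^*$ is
independent of everything else. Each $i<t$ satisfies ``$i\notin J_t$ and $x\in C_i$''
independently with probability $\pi(1-1/m)$. So the events $A_t$ contribute at most
\begin{equation}
\label{eq:step3}
\sum_{t\ge1}\frac\pi2\Bigl(1-\pi\bigl(1-\tfrac1m\bigr)\Bigr)^{t-1}\le\frac12+\frac1m.
\end{equation}

\paragraph{Step 4: finding a fresh cell.}
Put $P^0=P^*-x$, $z=\zeta(P^0)$, $x'=x+z$ and $C^0=C^*-x'$. By stationarity,
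$x,P^0,C^0,U_t$ are independent, and $P^0,C^0$ have the laws of $P,C$. Write the
queries of the run as $x'+y_1,\dots,x'+y_q$. The displacements $y_i$ are functions
of $(x',U_t)$. The contribution of $H_t$ is at most the probability of the event
\[
0\in C^0,\quad\text{and for some }i,\quad y_i\in C^0\text{ and }z+y_i\notin P^0.
\]
This event depends on $x$ only through $x'$. Condition on $(P^0,C^0,U_t)$ and replace
$x'$ by a fresh sample from $\mu$. By (G4) the conditional probability changes by at
most $\kappa^{-3}$, and it is zero unless $0\in C^0$. So the replacement costs at most
$\pi\kappa^{-3}$. Afterwards the $y_i$ are independent of $(P^0,C^0)$. For every fixed $y$,
\[
\Pr[0\in C,\ y\in C]\cdot\Pr[z+y\notin P]\le\pi\xi,
\]
by (G3) if $y\in V$ and by (G2) otherwise. So the events $H_t$ contribute at most
\begin{equation}
\label{eq:step4}
N\pi(\kappa^{-3}+q\xi)\le2\kappa^{-2}+2\kappa2^{-4\kappa}.
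\end{equation}

Combining \eqref{eq:step1}--\eqref{eq:step4} gives
$\E W_\omega\le\frac12+\frac1{100\kappa}+O(\kappa^{-2})$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
The attack has norm at most $s$, so $\Risk_s(M^g_\omega,f)\ge1-W_\omega$ for every $\omega$.
Apply Markov's inequality to the nonnegative variables $\Bdry_r(f)$,
$\Pr_x[g\ne f]$ and $\max_\omega W_\omega-1/2$. By Lemmas~\ref{lem:promise}
and~\ref{lem:attack}, the three required bounds fail with probabilities at most
$1/100$, $2^{-4\kappa}$ and $1/50$. This holds for every seed.
\end{proof}

\section{Constructing cells and triggers}
\label{sec:gadgets}

In this section the domain is $\R^d$. Set
\[
D=6400\kappa,\qquad L=800\kappa Dr=O(\kappa^2r).
\]

\subsection{Cells from random slabs}

\begin{lemma}
\label{lem:cell}
Let $\phi$ be a random vector with $\E\|\phi\|_*\le1/L$. Define
\[
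\Delta(y)=\E\min\{1,|\ip\phi y|\},\qquad V=\{y:\Delta(y)<1/400\}.
\]
There is a stationary random set $C$ with $\pi=2^{-D}$ that satisfies (G1) and (G2).
\end{lemma}

\begin{proof}
Take independent copies $\phi_1,\dots,\phi_D$ of $\phi$ and independent uniform variables
$\upsilon_i,\theta_i\in[0,1)$. Let
\[
C=\{y:\ \upsilon_i\ip{\phi_i}y+\theta_i\in[0,1/2)+\Z\ \text{ for all }i\}.
\]
A translation shifts the phases $\theta_i$ modulo $1$, so $C$ is stationary.

On $B_r$ the $i$th functional has absolute value at most $r\|\phi_i\|_*$. So the $i$th
constraint holds on all of $B_r$ with probability at least $1/2-2r/L$, and somewhere
on $B_r$ with probability at most $1/2+2r/L$. The ratio in (G1) is therefore at least
\[
\Bigl(\frac{1-4r/L}{1+4r/L}\Bigr)^D\ge1-\frac{8Dr}L=1-\frac1{100\kappa}.
\]

For uniform $\upsilon\in[0,1)$ we have $\E\dist(\upsilon t,\Z)\ge\min\{1,|t|\}/8$. Indeed, the mean
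is $|t|/2$ if $|t|\le1/2$, and at least $\lfloor2|t|\rfloor/(8|t|)$ otherwise. Hence
\[
\Pr[y\in C\mid0\in C]=\bigl(1-2\,\E\dist(\upsilon\ip\phi y,\Z)\bigr)^D\le e^{-D\Delta(y)/4}.
\]
For $y\notin V$ this is at most $e^{-4\kappa}\le\xi/2$.
\end{proof}

\subsection{A trigger from type}

\begin{lemma}
\label{lem:type}
Let $T\ge500\sqrt\kappa$ be at least the type-2 constant of the dual space, and suppose
that a frame satisfies $\E\|\Gamma\|_*\ge T/2$. Take $\phi=u/L$ in Lemma~\ref{lem:cell}.
Then there is a trigger satisfying (G3) with $s=50\sqrt\kappa\,L/T$.
\end{lemma}

\begin{proof}
With independent standard Gaussians $a_j,b_j$, define
\[
\Psi(y)=\sum_jw_j\Bigl(a_j\cos\frac{\ip{u_j}y}L+b_j\sin\frac{\ip{u_j}y}L\Bigr),
\qquad P=\{y:\Psi(y)\ge3\sqrt\kappa\}.
\]
A translation rotates each pair $(a_j,b_j)$, so $P$ is stationary. Since $\Psi(0)$ is
standard Gaussian, $\Pr[0\in P]\le e^{-4.5\kappa}\le\xi$. Let $\Gamma=\sum_jb_jw_ju_j$. Choose $v^*$
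measurably with $\|v^*\|=1$ and $\ip\Gamma{v^*}=\|\Gamma\|_*$. The key is $z=sv^*$. It depends
only on the $b_j$.

Fix $y\in V$. Put $\sigma=s/L\le1/10$, $\beta_j=\ip{u_j}y/L$ and $e_j=\sigma\ip{u_j}{v^*}\in[-\sigma,\sigma]$.
With $\psi_j(t)=\sin(\beta_j+t)-\sin\beta_j-t$, we have
\begin{equation}
\label{eq:four}
\Psi(z+y)=\sigma\|\Gamma\|_*+\sum_jw_ja_j\cos(\beta_j+e_j)+\sum_jw_jb_j\sin\beta_j+\sum_jw_jb_j\psi_j(e_j).
\end{equation}
The first term is a $1$-Lipschitz function of $b$ with mean at least $\sigma T/2$. The
second term is, conditionally on $b$, a centered Gaussian of variance at most $1$.
The third term is a centered Gaussian of variance at most $1$.

The fourth term is at least $-Z$, where
\[
Z=\sup_{\|v\|\le1}\Bigl(-\sum_jw_jb_j\psi_j(\sigma\ip{u_j}v)\Bigr).
\]
Since $|\psi_j(t)|\le2|t|$, the variable $Z$ is a $2\sigma$-Lipschitz function of $b$. On
$[-\sigma,\sigma]$ we have $|\psi_j'|\le\eta_j:=\min\{2,|\beta_j|\}+\sigma$. The Sudakov--Fernique
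inequality and the definition of type give
\[
\E Z\le\sigma\,\E\Bigl\|\sum_jb_jw_j\eta_ju_j\Bigr\|_*
\le\sigma T\Bigl(\sum_jw_j^2\eta_j^2\Bigr)^{1/2}
\le\sigma T\bigl(2\sqrt{\Delta(y)}+\sigma\bigr)\le\frac{\sigma T}5 .
\]
The third inequality uses $\min\{2,|\beta|\}^2\le4\min\{1,|\beta|\}$ and
$\Delta(y)=\sum_jw_j^2\min\{1,|\beta_j|\}$.

Apply Gaussian concentration with deviation $3\sqrt\kappa$ to the first three terms
of~\eqref{eq:four} and to $Z$. Except with probability $4e^{-4.5\kappa}\le\xi$,
\[
\Psi(z+y)\ge\frac{\sigma T}2-\frac{\sigma T}5-12\sqrt\kappa=3\sqrt\kappa,
\]
because $\sigma T=50\sqrt\kappa$.
\end{proof}

\subsection{A trigger from cotype}

\begin{lemma}
\label{lem:cotype}
Let $k=32\kappa$ and $\beta\ge12k^2$, and suppose that a frame satisfies
$\E\|\Gamma\|_*^2\le\beta^{-2}$. Take $\phi=\beta\Gamma/L$ in Lemma~\ref{lem:cell}. Then there is a
trigger satisfying (G3) with $s=512\kappa L/\beta$.
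\end{lemma}

\begin{proof}
For each $j$ fix $v_j$ with $\|v_j\|=1$ and $\ip{u_j}{v_j}=1$. Draw indices $j_1,\dots,j_k$
independently, each equal to $j$ with probability $w_j^2$. For every unit vector $v$,
$\E\ip uv^2=\E\ip\Gamma v^2\le\beta^{-2}$. By Chebyshev's inequality and a union bound, the event
\[
\mathcal E=\Bigl\{|\ip{u_{j_l}}{v_{j_{l'}}}|\le\frac1{8k}\text{ for all }l\ne l'\Bigr\}
\]
has probability at least $1-64k^4/\beta^2\ge1/2$. Condition the indices on $\mathcal E$. Draw
independent uniform phases $\theta_l\in[-1/2,1/2)$, put $\Lambda=32L/\beta$, and define
\[
P=\Bigl\{y:\ \dist\Bigl(\frac{\ip{u_{j_l}}y}\Lambda+\theta_l,\Z\Bigr)\le\frac18
\text{ for at least }k/2\text{ values of }l\Bigr\},\qquad
z=-\Lambda\sum_l\theta_lv_{j_l}.
\]
The set $P$ is stationary, and $\|z\|\le k\Lambda/2=s$. By Hoeffding's inequality,
\[
\Pr[0\in P]=\Pr[\mathrm{Bin}(k,1/4)\ge k/2]\le e^{-k/8}=e^{-4\kappa}.
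\]

Fix $y\in V$. The centered Gaussian $\ip\phi y$ has variance below $1$, since otherwise
$\Delta(y)\ge0.3$. Thus $\E\ip uy^2=\E\ip\Gamma y^2\le L^2/\beta^2$, and so
$\Pr[|\ip uy|>\Lambda/16]\le1/4$. The $l$th phase at $z+y$ is
\[
\frac{\ip{u_{j_l}}{z+y}}\Lambda+\theta_l
=\frac{\ip{u_{j_l}}y}\Lambda-\sum_{l'\ne l}\theta_{l'}\ip{u_{j_l}}{v_{j_{l'}}}.
\]
On $\mathcal E$ the last sum has absolute value at most $1/16$. So $z+y\notin P$ requires
$|\ip{u_{j_l}}y|>\Lambda/16$ for more than $k/2$ values of $l$. For independent indices this
has probability at most $e^{-k/8}$. Conditioning on $\mathcal E$ at most doubles it, and
$2e^{-4\kappa}\le\xi$.
\end{proof}

\section{Putting the components together}
\label{sec:together}

Recall that $\kappa$ exceeds an absolute constant. We use this to absorb constant
factors into powers of $\kappa$.

\subsection{\texorpdfstring{$\ell_p$}{lp} attacks}

Write $\alpha_p=d^{|1/2-1/p|}$ and $r_p=\max\{1,d^{1/p-1/2}\}$. The $\ell_p$ ball of radius $r_p$
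contains the Euclidean unit ball. By Gaussian concentration, no balanced
classifier is robust at radii much larger than $r_p$.

\begin{theorem}
\label{thm:lp}
Let $\mu=\gamma$, let the attack norm be $\ell_p$ with $1\le p\le\infty$, and let
$\log d\le\kappa\le\alpha_p^{1/4}$. For every $0<r\le r_p/\kappa^7$, the pair $(r,\kappa^4r/\alpha_p)$ is
$\kappa$-hard.
\end{theorem}

\begin{proof}
Put $s=\kappa^4r/\alpha_p\le r$, and note that $d\ge\alpha_p^2\ge\kappa^8$. Let $p'$ be the conjugate
exponent. Use the frame of the $d$ coordinate vectors with weights $d^{-1/2}$, so that
$\Gamma\sim\mathcal N(0,I_d/d)$. Write $y=x_1-x_2\sim\mathcal N(0,2I_d)$ for the variable in (G4). By
Theorem~\ref{thm:master} it suffices to construct a gadget.

\emph{Case $p>2$.} Since $|x|\le\|x\|_{p'}\le\alpha_p|x|$, the type-2 constant of $\ell_{p'}$ is
at most $\alpha_p$. Also
$\E\|\Gamma\|_{p'}\ge d^{1/p'-1}\E\|\Gamma\|_1=\sqrt{2/\pi}\,\alpha_p$, where $\pi$ has its usual meaning.
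Lemmas~\ref{lem:cell} and~\ref{lem:type} with $T=\alpha_p$ give (G1)--(G3), with a key of
norm $O(\kappa^{2.5}r/\alpha_p)\le s$. For (G4), first $|z|\le\alpha_ps\le\kappa^{-3}$. Second, $L\le1$, so
$\Delta(y)$ is at least the fraction of coordinates with $|y_i|\ge1$. By Hoeffding's
inequality, $\Pr[y\in V]\le e^{-\Omega(d)}\le\xi/2$.

\emph{Case $p<2$.} We have $\|\Gamma\|_{p'}\le d^{1/p'}\|\Gamma\|_\infty$, so
$\E\|\Gamma\|_{p'}^2=O(\alpha_p^{-2}\log d)$. Lemmas~\ref{lem:cell} and~\ref{lem:cotype} apply with
$\beta=\Theta(\alpha_p/\sqrt\kappa)=\Omega(\kappa^{3.5})$. The key has norm $O(\kappa^{3.5}r/\alpha_p)\le s$. For (G4),
first $|z|\le s\le\kappa^{-3}$. Second, $L=O(\alpha_p\kappa^{-5})\le\beta$. So if $|y|\ge\sqrt d$, then $\ip\phi y$
has variance at least $1$ and $y\notin V$. Hence again $\Pr[y\in V]\le e^{-\Omega(d)}\le\xi/2$.
\end{proof}

\subsection{General norms}

\begin{theorem}
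\label{thm:general}
Let $X$ be any norm on $\R^d$, let $\mu$ be any distribution with a density, and let
$\kappa\le\tau(X)^{1/4}$. For all sufficiently small $r>0$, the pair $(r,\kappa^4r/\tau(X))$ is
$\kappa$-hard.
\end{theorem}

\begin{proof}
If $\tau(X)=T$, choose a frame with $\E\|\Gamma\|_*^2\ge T^2/2$. The variable $\|\Gamma\|_*$ is a
$1$-Lipschitz function of $b$, so its variance is at most $1$ and $\E\|\Gamma\|_*\ge T/2$. Apply
Lemma~\ref{lem:type}. If $\tau(X)=T'$, choose a frame with $\E\|\Gamma\|_*^2\le4/T'^2$ and apply
Lemma~\ref{lem:cotype} with $\beta=T'/2$. In both cases (G1)--(G3) hold, with a key of
norm $O(\kappa^3r/\tau(X))$.

It remains to check (G4) as $r\to0$ with the frame fixed. Translation is continuous
in $L_1(\R^d)$, which gives the total variation bound. The law of $L\phi$ does not depend
on $r$. For Lebesgue-almost every $y$ we have $\ip{L\phi}y\ne0$ almost surely, so
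$\Delta(y)\to1$ as $L\to0$. Since $x_1-x_2$ has a density, $\Pr[x_1-x_2\in V]\to0$. Now apply
Theorem~\ref{thm:master}.
\end{proof}

Say that mitigators \emph{achieve loss $\lambda\ge1$} if for every $r$ there is one with
$\E_{\rm seed}\min_\omega\Risk_{r/\lambda}(M_\omega^g,f)\le1/10$ whenever $\Bdry_r(f)$ and $\Pr[g\ne f]$ are
both at most $10^{-3}$.

\begin{corollary}
\label{cor:dichotomy}
Let $\mu=\gamma$. Mitigators of size $O(d)$ achieve loss $O(\alpha(X))$. If mitigators of size
$\mathrm{poly}(d)$ achieve loss $\lambda$, then for large $d$,
\[
\lambda\ge\Omega\bigl(\tau(X)/\log^8d\bigr)\ge\Omega\bigl(\sqrt{\alpha(X)}/\log^8d\bigr).
\]
\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{prop:smooth}. For the lower bound take
$\kappa=\lceil\log^2d\rceil$. If $\lambda\le\tau(X)/\kappa^4$, then Theorem~\ref{thm:general} applies. It gives
pairs that satisfy the promise and on which the expected risk exceeds $0.4$, a
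contradiction. The last inequality is Fact~\ref{fact:kwapien}.
\end{proof}

For the Schatten-$p$ norm on $n\times n$ matrices, comparison with the Frobenius norm
gives $\alpha(X)\le n^{|1/2-1/p|}$. The diagonal matrices form a copy of $\ell_{p'}^n$ in the
dual space. So the computations in the proof of Theorem~\ref{thm:lp} give
$\tau(X)=\Omega(n^{|1/2-1/p|}/\sqrt{\log n})$, as claimed in Table~\ref{tab:main}.

\subsection{Bit flips}

\begin{theorem}
\label{thm:cube}
Let $\mu$ be uniform on $\Z_2^d$, with Hamming attacks. If $128\kappa\le r\le\sqrt d/\kappa^3$, then
$(r,128\kappa)$ is $\kappa$-hard.
\end{theorem}

\begin{proof}
Let $V=\{y:\|y\|<d/8\}$. Condition (G4) holds by Hoeffding's inequality and the
translation invariance of $\mu$.

For independent uniform $\theta_1,\dots,\theta_{D'}\in\Z_2^d$, let
$C=\{y:\|y+\theta_i\|<d/2\text{ for all }i\}$. One constraint holds at $0$ with probability
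between $1/3$ and $1/2$. The probability that it holds on all of $B_r$, or somewhere on
$B_r$, differs from this by $O(r/\sqrt d)$. So (G1) holds whenever $D'=O(\kappa)$.

Fix $y\notin V$. Let $Y_1$ and $Y_0$ be the sums of the signs $(-1)^{\theta(j)}$ over coordinates
$j$ inside and outside the support of $y$, for a uniform $\theta$. If $Y_1>|Y_0|$, the
constraint given by $\theta$ holds at $0$ and fails at $y$. By Chebyshev's inequality and
the central limit theorem, this has probability at least
$\Pr[|Y_0|\le2\sqrt d]\Pr[Y_1>2\sqrt d]\ge c$ for an absolute constant $c>0$. So
$\Pr[y\in C\mid0\in C]\le(1-c)^{D'}$, and some $D'=O(\kappa)$ gives (G2).

For the trigger, choose a uniformly random set of $k=128\kappa$ coordinates and a
uniformly random pattern of bits on it. Let $P$ consist of the points that match the
pattern in at least $3k/4$ places. Let $z$ equal the pattern on these coordinates and
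$0$ elsewhere. Then $\|z\|\le k$ and $\Pr[0\in P]\le e^{-k/8}$. For $y\in V$, the event
$z+y\notin P$ requires more than $k/4$ of the chosen coordinates to lie in the support of
$y$. The expected number is below $k/8$. Hoeffding's inequality for sampling without
replacement bounds the probability by $e^{-k/32}=e^{-4\kappa}$. This proves (G3), and
Theorem~\ref{thm:master} applies.
\end{proof}

\section{A separation without oracles}

Here a circuit reads each coordinate of its input rounded to polynomially many
bits. We assume one-way functions secure against polynomial-size circuits. They
yield pseudorandom generators of any polynomial stretch~\cite{HILL99}.

\begin{theorem}
\label{thm:plain}
Under this assumption there are norms on $\R^d$ and classifiers $f=f_d$ such that, for
$\mu=\gamma$:
\begin{enumerate}[label=(\roman*),nosep]
\item $\Bdry_r(f)=o(1)$ for $r=d^{1/6}$;
\item $f$ agrees with $g(x)=\mathbf 1[|x|^2\ge d]$ with probability $1-o(1)$;
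\item every family of polynomial-size circuits $h$ has $\Risk_1(h,f)>0.03$ for all large $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G:\{0,1\}^n\to\{\pm1\}^d$ be a pseudorandom generator with $n=\lceil d^{1/10}\rceil$, and put
$\theta=d^{-1/4}$. The unit ball of the norm is $\theta$ times the convex hull of the Euclidean
unit ball and all the points $\pm G(k)$. Thus
$\|x\|_*=\theta\max\{|x|,\max_k|\ip{G(k)}x|\}$.

\paragraph{The robust classifier.}
Put $w=2\theta\sqrt{dn}=O(d^{0.3})$ and $K=\{x:\|x\|_*\le w\}$. A union bound over the $2^n$ seeds
gives $\gamma(K)=1-o(1)$. For $x,y\in K$,
\[
\bigl||x|^2-|y|^2\bigr|=|\ip{x+y}{x-y}|\le2w\|x-y\|.
\]
So $F(y)=\inf_{x\in K}(|x|^2+2w\|y-x\|)$ is $2w$-Lipschitz and equals $|y|^2$ on $K$. Define
$f=\mathbf 1[F\ge d]$. Then (ii) holds. For (i), since $wr=o(\sqrt d)$,
\[
\Bdry_r(f)\le1-\gamma(K)+\Pr\bigl[\bigl||x|^2-d\bigr|\le2wr\bigr]=o(1).
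\]

\paragraph{Efficient classifiers.}
Suppose that $\Risk_1(h,f)\le0.03$ for infinitely many $d$, and restrict to those $d$.
Since $\|\theta G(k)\|\le1$ and $\Pr[f=1]=1/2+o(1)$,
\[
\Pr_{x,k}[h(x+\theta G(k))=1]\le0.53+o(1).
\]
For every fixed $x$, the map $\sigma\mapsto h(x+\theta\sigma)$ on $\{\pm1\}^d$ is a polynomial-size circuit.
So the same bound holds for a uniform $\sigma$ in place of $G(k)$. Let $\nu$ be the law of
$x+\theta\sigma$. We have shown $\nu(h=1)\le0.53+o(1)$.

On the other hand, $\E_\gamma(d\nu/d\gamma)^2=\cosh(\theta^2)^d\le e^{1/2}$ and $\gamma(h\ne g)\le0.03+o(1)$.
By Cauchy--Schwarz, $\nu(h\ne g)\le e^{1/4}\sqrt{0.03}+o(1)<0.223$. Under $\nu$, the squared
length has mean $d+\sqrt d$ and variance $(2+o(1))d$. By the central limit theorem,
$\nu(g=1)\to\Pr[\mathcal N(0,1)\le1/\sqrt2]>0.76$. So $\nu(h=1)>0.537$ for large $d$, a
contradiction.
\end{proof}

The attack in this proof is efficient, but the norm is artificial and we do not
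claim that it is efficiently computable.

\begin{thebibliography}{GKVZ22}
\small
\b```

The paper above was cut off at the bibliography. It continues as follows, starting from the line `\begin{thebibliography}`.

```latex
\begin{thebibliography}{GKVZ22}
\small
\bibitem[AJMR14]{AJMR14} P.~Awasthi, M.~Jha, M.~Molinaro and S.~Raskhodnikova.
Limitations of local filters of Lipschitz and monotone functions.
\emph{ACM Trans. Comput. Theory}, 2014.
\bibitem[BDMZ20]{BDMZ20} A.~Blum, T.~Dick, N.~Manoj and H.~Zhang.
Random smoothing might be unable to certify $\ell_\infty$ robustness for
high-dimensional images. \emph{JMLR}, 2020.
\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[BLPR19]{BLPR19} S.~Bubeck, Y.~T.~Lee, E.~Price and I.~Razenshteyn.
Adversarial examples from computational constraints. \emph{ICML}, 2019.
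\bibitem[CKR04]{CKR04} G.~Calinescu, H.~Karloff and Y.~Rabani.
Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 2004.
\bibitem[CRK19]{CRK19} J.~Cohen, E.~Rosenfeld and Z.~Kolter.
Certified adversarial robustness via randomized smoothing. \emph{ICML}, 2019.
\bibitem[DIIM04]{DIIM04} M.~Datar, N.~Immorlica, P.~Indyk and V.~Mirrokni.
Locality-sensitive hashing scheme based on $p$-stable distributions. \emph{SoCG}, 2004.
\bibitem[DNV19]{DNV19} A.~Degwekar, P.~Nakkiran and V.~Vaikuntanathan.
Computational limitations in robust classification and win-win results.
\emph{COLT}, 2019.
\bibitem[DTT10]{DTT10} A.~De, L.~Trevisan and M.~Tulsiani.
Time space tradeoffs for attacks against one-way functions and PRGs.
\emph{CRYPTO}, 2010.
\bibitem[Gha22]{Gha22} M.~Ghaffari.
Local computation of maximal independent set. \emph{FOCS}, 2022.
\bibitem[GKVZ22]{GKVZ22} S.~Goldwasser, M.~Kim, V.~Vaikuntanathan and O.~Zamir.
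Planting undetectable backdoors in machine learning models. \emph{FOCS}, 2022.
\bibitem[GSVV25]{GSVV25} S.~Goldwasser, J.~Shafer, N.~Vafa and V.~Vaikuntanathan.
Oblivious defense in ML models: backdoor removal without detection. \emph{STOC}, 2025.
\bibitem[HILL99]{HILL99} J.~H{\aa}stad, R.~Impagliazzo, L.~Levin and M.~Luby.
A pseudorandom generator from any one-way function. \emph{SIAM J. Comput.}, 1999.
\bibitem[KLGF20]{KLGF20} A.~Kumar, A.~Levine, T.~Goldstein and S.~Feizi.
Curse of dimensionality on randomized smoothing for certifiable robustness.
\emph{ICML}, 2020.
\bibitem[Kwa72]{Kwa72} S.~Kwapie\'n.
Isomorphic characterizations of inner product spaces by orthogonal series with
vector valued coefficients. \emph{Studia Math.}, 1972.
\bibitem[LMV26a]{LMV26a} J.~Lange, C.~Marcussen and A.~Vasilyan.
Geometrically constrained learning I: Agnostically learning adversarially robust
classifiers. arXiv:2611.27852, 2026.
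\bibitem[LMV26b]{LMV26b} J.~Lange, C.~Marcussen and A.~Vasilyan.
Geometrically constrained learning II: Agnostic proper learning of Lipschitz
functions. arXiv:2611.27700, 2026.
\bibitem[LRV22]{LRV22} J.~Lange, R.~Rubinfeld and A.~Vasilyan.
Properly learning monotone functions via local correction. \emph{FOCS}, 2022.
\bibitem[LSS+24]{LSS24} S.~Lyu, S.~Shaikh, F.~Shpilevskiy, E.~Shelhamer and M.~L\'ecuyer.
Adaptive randomized smoothing: certified adversarial robustness for multi-step
defences. \emph{NeurIPS}, 2024.
\bibitem[TJ89]{TJ89} N.~Tomczak-Jaegermann.
\emph{Banach--Mazur Distances and Finite-Dimensional Operator Ideals}. Longman, 1989.
\bibitem[YDH+20]{YDH20} G.~Yang, T.~Duan, J.~E.~Hu, H.~Salman, I.~Razenshteyn and J.~Li.
Randomized smoothing of all shapes and sizes. \emph{ICML}, 2020.
\end{thebibliography}

\appendix
\section{Matching mitigators}
\label{apx:upper}

The mitigators in this appendix use no advice. They are applications of known
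techniques, included to show that the lower bounds are tight. Assume throughout
that $\Bdry_r(f)\le\eps$ and $\Pr[g\ne f]\le\eps$, with $0<\eps\le1/100$.

\subsection{Gaussian data}

The following combines randomized smoothing~\cite{CRK19} with Gaussian
concentration.

\begin{proposition}
\label{prop:smooth}
Let $\mu=\gamma$ and $t=\sqrt{2\ln(1/\eps)}$. A mitigator with $O(d+\log(1/\eps))$ queries has
expected robust risk at most $21\eps$ at radius $r/(8t\alpha(X))$.
\end{proposition}

\begin{proof}
Take $A$ as in the definition of $\alpha(X)$. Put $\Sigma=(r/t)^2A^{-2}$ and
$M=(I+\Sigma)^{-1/2}$. For $b\sim\gamma$ let $Y_x=M(x+\Sigma^{1/2}b)$. If $x\sim\gamma$, then $Y_x\sim\gamma$.
The operator $Uf(x)=\E f(Y_x)$ is a product of one-dimensional Ornstein--Uhlenbeck
operators, so it is self-adjoint and $0\preceq U\preceq I$.

Moving $b$ by Euclidean length $t$ moves $Y_x$ by at most $r$ in the attack norm. Let
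$m(x)$ be a most likely value of $f(Y_x)$. By concentration, except with probability
$e^{-t^2/2}=\eps$, the point $Y_x$ is within distance $r$ of a point labeled $m(x)$. So
$\Pr[f(Y_x)\ne m(x)]\le\eps+\Bdry_r(f)\le2\eps$ for $x\sim\gamma$. If $Y_x'$ is a second copy,
independent given $x$, then
\[
\Pr[f(Y_x)\ne f(x)]=2\ip f{(I-U)f}\le2\ip f{(I-U^2)f}=\Pr[f(Y_x)\ne f(Y'_x)]\le4\eps.
\]
Hence $\Pr[g(Y_x)\ne f(x)]\le5\eps$. By Markov's inequality, all $x$ outside a set of
measure $20\eps$ satisfy $\Pr_b[g(Y_x)\ne f(x)]\le1/4$. Fix such an $x$. Every $y$ with
$|\Sigma^{-1/2}(y-x)|\le1/4$ has $\Pr_b[g(Y_y)\ne f(x)]\le0.35$, by the total variation bound.

The mitigator rounds its input $x'$ to a point $y$ of the grid
$(8\sqrt d)^{-1}\Sigma^{1/2}\Z^d$. It outputs the majority of $g(Y_y)$ over $Q$ samples of $b$
stored in the seed. If $\|x'-x\|\le r/(8t\alpha(X))$, then
$|\Sigma^{-1/2}(y-x)|\le1/8+1/16$. A volume argument shows that there are $e^{O(d)}$ such
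grid points $y$. For $Q=O(d+\log(1/\eps))$, Hoeffding's inequality and a union bound show
that the majority equals $f(x)$ at all of them, except with probability $\eps$.
\end{proof}

\subsection{The Boolean cube}

We follow the matching-based local correction of~\cite{LRV22}. We use Ghaffari's
theorem~\cite{Gha22}: in an $n$-vertex graph of maximum degree $\Delta$, membership in one
maximal independent set, determined by a shared seed, can be decided with
$\mathrm{poly}(\Delta)\log n$ queries, and all answers are correct with probability
$1-1/\mathrm{poly}(n)$. Applied to the line graph, it computes a maximal matching locally.

\begin{proposition}
For integers $1\le s\le r/2$, a mitigator with $d^{O(s)}$ queries has robust risk at
most $5\eps$ at Hamming radius $s$, with probability $1-2^{-\Omega(d)}$ over its seed.
\end{proposition}

\begin{proof}
Join two points if they are within distance $2s$ and $g$ labels them differently.
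This graph has degree $d^{O(s)}$. The points where $g\ne f$, together with the points
counted by $\Bdry_r(f)$, form a vertex cover of measure at most $2\eps$. So the endpoints
of a maximal matching have measure at most $4\eps$.

On input $x'$, output $g(y)$ for the first unmatched $y$ within distance $s$, or $0$ if
there is none. Suppose that $x$ is unmatched, $g(x)=f(x)$ and $\|x'-x\|\le s$. Then $y$
exists and $\|y-x\|\le2s$. Two unmatched points are not adjacent, so $g(y)=g(x)=f(x)$.
\end{proof}

With Theorem~\ref{thm:cube}, this shows that in the range of that theorem the size
needed to withstand $s$ bit flips is between $2^{\Omega(s)}$ and $2^{O(s\log d)}$.

\end{document}
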